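\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\tb}{\mathbb{T}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\mb}{\overline{\mathcal{M}}}
\newcommand{\pc}{\mathcal{P}}
\newcommand{\tc}{\mathcal{T}}
\newcommand{\tcb}{\overline{\mathcal{T}}}
\newcommand{\ts}{\mathscr{T}}
\newcommand{\kf}{\mathsf{k}}
\newcommand{\lf}{\mathsf{l}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Or}{\operatorname{Or}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sgn}{\operatorname{sgn}}
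\newcommand{\Conf}{\operatorname{Conf}}

\begin{document}

\title[A Short Proof of Stokes' Theorem]{A Short Proof of Stokes' Theorem in the Open Gromov-Witten Theory of $\rr\pp^{2m}\hookrightarrow\cc\pp^{2m}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zernik's equivariant open Gromov-Witten invariants of $\rr\pp^{2m}\hookrightarrow\cc\pp^{2m}$ rest on a Stokes theorem for sums of integrals indexed by trees. Most of the original proof is spent on orienting the domains of these integrals coherently.

We give a proof that uses no Pin structures and computes no gluing signs. A one-line formula orients the moduli spaces. The gluing sign is constant on each of their boundary faces, because relabeling the markings permutes the components of the face transitively.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is integration over the moduli spaces of stable holomorphic discs in $X=\cc\pp^{2m}$ with boundary on $L=\rr\pp^{2m}$, for $m\geq1$. These spaces have boundary, so the integral of a closed form is not determined by its cohomology class.

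Building on work of Fukaya \cite{fukaya} and of Solomon and Tukachinsky \cite{ST}, Zernik \cite{Z} corrected the integral by a finite sum over trees. He defined a complex $(\Omega_b,D)$ of \emph{extended equivariant forms} and an integration map $\int_b:\Omega_b\to\rr[\vec\lambda]$. His main result is \emph{Stokes' theorem},
\begin{equation}\label{eq:stokes}
\int_b D\omega=0\qquad\text{for all }\omega\in\Omega_b .
\end{equation}

The bulk of the proof concerns orientations \cite[\S\S2.4--2.6]{Z}. It starts from Solomon's orientation \cite{solomon}, which comes from a Pin structure. It then quotes a gluing sign for the spaces of parameterized discs, adapts the boundary computation of \cite[Chapter 8]{FOOO}, and carries the resulting signs through the forgetful maps and the trees. Kedar and Solomon \cite{KeS} have since developed a general calculus for such signs, again based on Pin structures. We know of no other proof of (\ref{eq:stokes}).

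We prove (\ref{eq:stokes}) in full generality without any of these computations. We use only the ordinary Stokes theorem and the structure of the moduli spaces as orbifolds with corners, which is already needed to state the result.

\subsection{Stokes' theorem and its proof.}

The integration map has the form
\[
\int_b\omega=\sum_{r\geq0}\frac1{r!}\sum_{\tc\in\ts^r}\int_{\widetilde\mm_\tc}\omega_\tc\,\Lambda_r\cdots\Lambda_1 .
\]
Here $\tc$ is a tree with $r$ edges, $\widetilde\mm_\tc$ is a blow up of a product $\mm_\tc$ of moduli spaces, one for each vertex, and $\Lambda_e$ is a kernel attached to the edge $e$. A boundary face of one product is also a diagonal in a product with one more factor. The two resulting boundary integrals cancel, provided the two induced orientations agree. The difficulty is that a face has many connected components, and the orientations must agree on all of them at once.

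Three observations shorten the proof.
\begin{itemize}
\item A disc is a real vector-valued polynomial. Its values at the boundary markings, times the sign of a Vandermonde determinant, orient the moduli space (Lemma \ref{lem:symmetric}).
\item When the node is placed at infinity, the components of a face of a moduli space differ only in the linear order of the markings. Relabeling permutes them transitively and preserves both orientations. So the gluing sign is constant on the face (Lemma \ref{lem:constant}), and its value is never needed.
\item The remaining faces, which arise from colliding markings, lie over a bundle of closed tori. They therefore contribute zero (Lemma \ref{lem:wobbly}). This replaces the involution of \cite[\S2.3]{Z} and the computation of its sign.
\end{itemize}

The definitions and the overall scheme of cancellation are Zernik's. So are the ideas of rotating part of a tree to obtain transversality, and of using corners to find the effect of renumbering edges. We include the proofs of these steps. Orientations given by coefficients of polynomials were used by Farajzadeh Tehrani and Zinger \cite{TZ} for real curves in odd-dimensional projective spaces. A natural orientation for discs with an odd number of boundary markings and no target appears in Pandharipande, Solomon and Tessler \cite{PST}.

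\subsection{The invariants.}

An equivariant form on $L^k\times X^l$ with values in $\Or(TL)^{\boxtimes k}$ pulls back under evaluation to an extended form, and this pullback commutes with $D$. By (\ref{eq:stokes}), integration descends to a map
\[
H^\bullet_\tb\bigl(L^k\times X^l;\Or(TL)^{\boxtimes k}\bigr)\to\rr[\vec\lambda].
\]
Its values on products of point classes and powers of the hyperplane class are the invariants $I(k,\vec l,\beta)$ of \cite{Z}, which are computed by localization in \cite{Zloc}.

\section{Resolutions and their Orientations}

\subsection{The moduli spaces.}

Let $V=\rr^{2m+1}$, so that $L=\pp(V)$ and $X=\pp(V\otimes\cc)$. The connected group $G=SO(V)$ acts transitively on $L$. Let $\tb=U(1)^m\subset G$ be its maximal torus.

Consider a triple $(\kf,\lf,\beta)$, where $\kf,\lf$ are finite sets of sizes $k,l$ and $\beta\geq0$ is an integer. Its \emph{weight} is $k+2l+3\beta$. The triple is \emph{stable} if its weight is at least $3$. It is \emph{basic} if it is stable and has odd weight, that is, if in addition $k+\beta$ is odd.

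For a stable triple, $\mb(\kf,\lf,\beta)$ denotes the moduli space of stable disc-maps whose double has degree $\beta$, with boundary markings $\kf$, in any order, and interior markings $\lf$. We only meet triples with $\kf\neq\emptyset$ or $\beta$ odd, for which the boundary of the disc cannot collapse to a point. We use the following standard facts; see \cite[Theorem 2 and \S\S2.6--2.7]{Zmod}.

\begin{itemize}
\item[(M1)] $\mb(\kf,\lf,\beta)$ is a compact $G\times\Sym(\kf)\times\Sym(\lf)$-orbifold with corners, of dimension $(2m+1)(\beta+1)+k+2l-4$, with smooth equivariant evaluation maps $\ev_x$. The \emph{smooth locus}, where the domain is a single disc, is the complement in the interior of a closed subset of codimension at least two.
\item[(M2)] The boundary is the disjoint union of the \emph{faces}
\[
\mb(\kf'\sqcup\{y\},\lf',\beta')\times_L\mb(\kf''\sqcup\{h\},\lf'',\beta''),
\]
one for each unordered splitting of $(\kf,\lf,\beta)$ for which both factors are stable. The local boundary components at a point correspond to its boundary nodes. Almost every point of a face has only one node.
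\item[(M3)] The map between two such spaces which forgets a boundary marking is smooth and equivariant. It is the family of boundaries of the domains, cut open at the special points.
\end{itemize}
The moduli space of a basic triple has even dimension.

\subsection{Resolutions and an overview.}\label{subsec:resolutions}

Fix a basic triple $b=(\kf,\lf,\beta)$.

\begin{defn}
Consider a tree with oriented edges numbered $1,\dots,r$, together with a distribution of the labels $\kf,\lf$ and of the degree $\beta$ among its vertices. Each edge $e$ adds two boundary labels, a \emph{tail} $y_e$ and a \emph{head} $h_e$, at its two ends. For a vertex $v$, let $\sigma_v$ be the set of tails at $v$, and let $\kf_v$ be the set of all other boundary labels at $v$. We denote by $\ts^r$ the set of isomorphism classes of such trees for which every triple $(\kf_v,\lf_v,\beta_v)$ is basic. For $\tc\in\ts^r$ we set
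\[
\mm_\tc=\prod_v\mb(\kf_v\sqcup\sigma_v,\lf_v,\beta_v),\qquad
\check\mm_\tc=\prod_v\mb(\kf_v,\lf_v,\beta_v).
\]
Forgetting the tails defines a map $\mm_\tc\to\check\mm_\tc$.
\end{defn}

The disjoint unions of these spaces over $\ts^r$ are the resolutions $\mm_b^r$ and $\check\mm_b^r$ of \cite{Z}. For $r=0$ both equal $\mb(b)$. Adding the weights of the vertices gives $3(r+1)\leq k+2l+3\beta+r$, so there are finitely many trees in all. A permutation $\tau\in\Sym(r)$ renumbers the edges, and gives diffeomorphisms $\mm_\tc\to\mm_{\tau\tc}$ and $\check\mm_\tc\to\check\mm_{\tau\tc}$.

Let $\Delta_e\subset\mm_\tc$ be the locus $\ev_{y_e}=\ev_{h_e}$, and let $C_\tc=\bigcap_e\Delta_e$.

\begin{lem}\label{lem:rotate}
(a) For any set of edges, the equations $\ev_{y_e}=\ev_{h_e}$ are jointly transverse on each corner stratum of $\mm_\tc$.

(b) Every connected component of $\mm_\tc$ meets $C_\tc$.
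\end{lem}

\begin{proof}
Given $e$, let $G$ act simultaneously on all the discs on the head side of $e$. This action preserves the strata and every $\Delta_f$ with $f\neq e$. It fixes $\ev_{y_e}$ and moves $\ev_{h_e}$ transitively. Differentiating these actions gives (a). Applying them one edge at a time gives (b), since $G$ is connected.
\end{proof}

For $\tc\in\ts^r$ with $r\geq1$, let $\tcb$ be obtained by contracting the edge $r$. If the ends of this edge have weights $w'$ and $w''$, the merged vertex has weight $w'+w''-1$, so $\tcb\in\ts^{r-1}$. By (M2), the locus $F_\tc:=\Delta_r\subset\mm_\tc$ is also a face of $\mm_{\tcb}$. Thus we have maps
\begin{equation}\label{eq:span}
\mm_\tc\longleftarrow F_\tc\longrightarrow\mm_{\tcb}.
\end{equation}

Conversely, a face of $\mm_{\mathcal S}$, for $\mathcal S\in\ts^{r-1}$, splits one vertex in two. Not counting the tails or the node, exactly one of the two parts has odd weight. Call the node $y_r$ on that part and $h_r$ on the other, so that both new vertices have odd weight. If both weights are at least $3$, the face is $F_\tc$ for a unique $\tc$ with $\tcb=\mathcal S$, and the node survives when the tails of $\mathcal S$ are forgotten. Otherwise one of the vertices has weight $1$. It represents a constant disc, which is contracted when the tails of $\mathcal S$ are forgotten. As in \cite{Z}, we call such a face \emph{wobbly}.

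By an \emph{orientation} of one of the spaces $\mm=\mm_\tc,\check\mm_\tc$ we always mean a trivialization of the local system
\[
\Or(T\mm)\otimes\bigotimes_x\ev_x^{-1}\Or(TL),
\]
where $x$ runs over the boundary markings other than the tails. The factors $\Or(TL)$ are permuted without signs. By (M1), an orientation of the smooth locus extends uniquely to the whole space. An orientation of $\mb(b)$ is \emph{symmetric} if it is $\Sym(\kf)$-invariant.

Each map in (\ref{eq:span}) can be used to orient $F_\tc$. The normal bundle of $F_\tc$ in $\mm_\tc$ is identified with $\ev_{h_r}^*TL$ by $d\ev_{h_r}-d\ev_{y_r}$. It has even rank, and its orientation system cancels the factor $x=h_r$. So an orientation $o$ of $\mm_\tc$ induces an orientation $o|F_\tc$. An orientation $\bar o$ of $\mm_{\tcb}$ induces the boundary orientation $\partial\bar o$, with the outward normal placed first. These two trivialize the same local system. A family of orientations $o_\tc$ of the spaces $\mm_\tc$ is \emph{coherent} if
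\begin{equation}\label{eq:coherence}
o_\tc|F_\tc=\partial o_{\tcb}\qquad\text{for all }\tc\in\ts^r,\ r\geq1 .
\end{equation}

The rest of this section proves the following.

\begin{prop}\label{prop:orient}
(a) $\mb(b)$ has exactly two symmetric orientations. They are opposite to each other and $\Sym(\lf)$-invariant.

(b) Each of them extends to a unique coherent family $(o_\tc)$.

(c) This family satisfies $\tau^*o_{\tau\tc}=\sgn(\tau)\,o_\tc$ for all $\tau\in\Sym(r)$.
\end{prop}

\subsection{Orienting one moduli space.}

Let $\pc_\beta$ be the vector space of homogeneous polynomial maps $\rr^2\to V$ of degree $\beta$. It has dimension $(2m+1)(\beta+1)$. Let $B_\beta\subset\pc_\beta$ be the closed semialgebraic set of polynomials with a zero on $\cc\pp^1$. Then
\begin{equation}\label{eq:codim}
\operatorname{codim}B_\beta\geq2m\geq2 .
\end{equation}
Indeed, $B_0=\{0\}$. For $\beta\geq1$, a real zero imposes $2m+1$ conditions and varies in one dimension, while a non-real zero imposes $2(2m+1)$ conditions and varies in two.

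\begin{lem}\label{lem:symmetric}
The moduli space of a basic triple has a $\Sym(\kf)\times\Sym(\lf)$-invariant orientation. Any two symmetric orientations agree up to a global sign.
\end{lem}

\begin{proof}
Write $\kf=\{1,\dots,k\}$, let $\hh$ be the upper half plane, and let $\Conf$ denote spaces of distinct labeled points. By Schwarz reflection, the smooth locus is the quotient of
\[
Q=(\pc_\beta\setminus B_\beta)\times\Conf_\kf(\rr\pp^1)\times\Conf_\lf(\hh)
\]
by the group $\Gamma=\rr^\times\times SL_2(\rr)$, which acts by scaling and reparameterization, with finite stabilizers.

For $v\in V\setminus0$, the differential at $v$ of the projection to $L$ identifies $V/\rr v$ with $T_{[v]}L$. Let $\mathfrak o(v)$ be the orientation of $T_{[v]}L$ given by the bases $w$ for which $(v,w)$ is a positive basis of $V$. Since $\dim V$ is odd, $\mathfrak o(cv)=\sgn(c)\,\mathfrak o(v)$.

Given $(P,x,z)\in Q$, choose lifts $\hat x_i\in\rr^2\setminus0$ of the points $x_i$. Take the standard orientation of $\pc_\beta\times(\rr\pp^1)^k\times\hh^l$ and multiply it by
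\begin{equation}\label{eq:formula}
\prod_{i<j}\sgn\det(\hat x_i,\hat x_j)\cdot\bigotimes_{i=1}^k\mathfrak o\bigl(P(\hat x_i)\bigr).
\end{equation}
Changing the sign of one lift multiplies (\ref{eq:formula}) by $(-1)^{k-1+\beta}=1$, so we obtain a well-defined orientation of $Q$. The identity component of $\Gamma$ preserves it by continuity. The other component contains the central element $P\mapsto-P$, which multiplies it by $(-1)^{(2m+1)(\beta+1)+k}=1$. After orienting the Lie algebra of $\Gamma$, we therefore get an orientation of $Q/\Gamma$.

A transposition in $\Sym(\kf)$ reverses both the orientation of $(\rr\pp^1)^k$ and the product of determinants, and $\Sym(\lf)$ preserves the orientation of $\hh^l$. This proves invariance.

By (\ref{eq:codim}), $\pc_\beta\setminus B_\beta$ is connected. So the components of $Q$ correspond to the cyclic orders on $\kf$, and $\Sym(\kf)$ permutes them transitively. This proves uniqueness up to sign.
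\end{proof}

\subsection{Orienting products.}\label{subsec:products}

Let $U_\tc\subset\check\mm_\tc$ be the smooth locus. Let $Y_\tc\to U_\tc$ be the bundle of $r$-dimensional tori whose $e$-th factor is the boundary circle of the disc at the tail of $e$. The smooth locus of $\mm_\tc$ is the open subset of $Y_\tc$ where the markings on each disc are distinct.

Choose a symmetric orientation for each factor of $\check\mm_\tc$, orient each circle as the boundary of its disc, and choose an order of the factors. This orients $Y_\tc$, and hence $\mm_\tc$. We call the result, and its opposite, the \emph{product orientations} of $\mm_\tc$. By Lemma \ref{lem:symmetric}, this pair does not depend on the choices.

\begin{lem}\label{lem:constant}
Let $o$ and $\bar o$ be product orientations of $\mm_\tc$ and $\mm_{\tcb}$. Then the locally constant function $\epsilon:F_\tc\to\{\pm1\}$ defined by $o|F_\tc=\epsilon\cdot\partial\bar o$ is constant.
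\end{lem}

\begin{proof}
Suppose first that $r=1$, so that
\[
F_\tc=\mb(\kf'\sqcup\{y_1\},\lf',\beta')\times_L\mb(\kf''\sqcup\{h_1\},\lf'',\beta'').
\]
The group $H=\Sym(\kf')\times\Sym(\kf'')$ acts on the diagram (\ref{eq:span}), preserving $o$, $\bar o$, $\ev_{y_1}$ and $\ev_{h_1}$. So $\epsilon$ is $H$-invariant, and it suffices to show that $H$ permutes the components of $F_\tc$ transitively.

We may restrict to the dense subset where both discs are smooth. Put $y_1$ and $h_1$ at the point $\infty=[1:0]$ of their discs, and scale the two polynomials so that $P'(1,0)=P''(1,0)$. The pairs $(P',P'')$ satisfying this equation form a vector space, which surjects onto $\pc_{\beta'}$ and onto $\pc_{\beta''}$. By (\ref{eq:codim}), it remains connected when the preimages of $B_{\beta'}$ and $B_{\beta''}$ are removed. The interior markings also vary in a connected space. The remaining data is a point of $\Conf_{\kf'}(\rr)\times\Conf_{\kf''}(\rr)$. The components of this space correspond to pairs of linear orders, which $H$ permutes transitively.

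For general $r$, let $\tc_1$ consist of the edge $r$ and its two vertices, with the other tails erased and the other heads treated as ordinary labels. It is a one-edge tree for the basic triple of the merged vertex, and there is a forgetful map $F_\tc\to F_{\tc_1}$. Consider a point of $F_\tc$ at which all $r+1$ discs are smooth. Every vertex of $\tc$ is stable, so forgetting $y_1,\dots,y_{r-1}$ contracts nothing there. By (M3), near this point the diagram (\ref{eq:span}) is the product of the diagram for $\tc_1$ with one common space. That space is the product of the remaining factors of $\check\mm_\tc$ and of an oriented boundary arc for each of $y_1,\dots,y_{r-1}$. Both $o$ and $\bar o$ split accordingly, up to signs that depend only on the global choices above. Hence $\epsilon$ is, up to a constant sign, pulled back from the corresponding function on $F_{\tc_1}$, which we have shown is constant.
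\end{proof}

\subsection{Proof of Proposition \ref{prop:orient}.}

Part (a) is Lemma \ref{lem:symmetric}.

For (b), suppose by induction that $o_{\tcb}$ has been defined and is a product orientation. By Lemma \ref{lem:constant}, one of the two product orientations of $\mm_\tc$ satisfies (\ref{eq:coherence}), and we take it to be $o_\tc$. No other orientation satisfies (\ref{eq:coherence}), because $F_\tc$ meets every component of $\mm_\tc$ by Lemma \ref{lem:rotate}(b).

For (c), let $c_\tc$ be the orientation that $o_\tc$ induces on $C_\tc$ through its normal bundle $\bigoplus_e\ev_{h_e}^*TL$. The summands have even rank, so this construction does not depend on their order, and it commutes with passing to the boundary. Now $C_\tc$ is a face of $C_{\tcb}$, and (\ref{eq:coherence}) gives $c_\tc=\partial c_{\tcb}$. By induction, $C_\tc$ is a codimension $r$ corner of $\mb(b)$, and $(\nu_1,\dots,\nu_r,c_\tc)$ is the given orientation of $\mb(b)$, where $\nu_e$ is the outward normal belonging to the node $e$. The map $\tau:C_\tc\to C_{\tau\tc}$ lies over the identity of $\mb(b)$ and only renumbers these normals. So $\tau^*c_{\tau\tc}=\sgn(\tau)\,c_\tc$. This proves (c) along $C_\tc$, and hence everywhere by Lemma \ref{lem:rotate}(b).\qed

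\section{Integration and Stokes' Theorem}

We fix one of the two coherent families of Proposition \ref{prop:orient}. An equivariant form is a $\tb$-invariant form with coefficients in $\rr[\vec\lambda]=\rr[\lambda_1,\dots,\lambda_m]$, where $\deg\lambda_j=2$. The differential is $D=d-\sum_j\lambda_j\iota_{\xi_j}$, where the vector fields $\xi_j$ generate the action. We omit evident pullbacks from the notation.

\subsection{Statement of the theorem.}

\begin{defn}\label{def:extended}
An \emph{extended form} $\omega$ is a collection of equivariant forms $\omega_\tc$ on the spaces $\check\mm_\tc$, with values in $\bigotimes_{x\in\kf}\ev_x^{-1}\Or(TL)$, such that

(a) $\omega_\tc$ and $\omega_{\tcb}$ have the same pullback to $F_\tc$, and

(b) $\tau^*\omega_{\tau\tc}=\omega_\tc$ for all $\tau\in\Sym(r)$.

The extended forms make up a complex $(\Omega_b,D)$.
\end{defn}

In \cite[\S3.1]{Z}, condition (a) is imposed on the image of $F_\tc$ in $\partial\check\mm_{\tcb}$. Pulling back to $F_\tc$ gives the version stated here. The map $\int_b$ is given in Definition \ref{def:integral} below.

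\begin{thm}[Stokes' theorem]\label{thm:stokes}
For every basic triple $b$ and every $\omega\in\Omega_b$, we have $\int_bD\omega=0$.
\end{thm}

\subsection{Blow ups and the kernel.}

Let $\widetilde{L\times L}$ be the spherical blow up of the diagonal, with projections $\pr_1,\pr_2$ to $L$. Using the maps $(\ev_{y_e},\ev_{h_e})$, set
\[
\widetilde\mm_\tc=\mm_\tc\times_{(L\times L)^r}\bigl(\widetilde{L\times L}\bigr)^r .
\]
By Lemma \ref{lem:rotate}(a), near any point of $\mm_\tc$ the differences $\ev_{h_e}-\ev_{y_e}\in\rr^{2m}$ that vanish there, computed in charts of $L$, are part of a coordinate system. The blow up replaces each of these copies of $\rr^{2m}$ by $[0,\infty)\times S^{2m-1}$. So $\widetilde\mm_\tc$ is a compact $\tb$-orbifold with corners, oriented by $o_\tc$. Its boundary consists of the exceptional faces $E_{\tc,e}$, which lie over the loci $\Delta_e$, and of the preimages of the faces of $\mm_\tc$.

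We write $\widetilde F_\tc$ for the face of $\widetilde\mm_{\tcb}$ over $F_\tc$. Then $E_{\tc,r}$ is the pullback to $\widetilde F_\tc$ of the sphere bundle $\partial\widetilde{L\times L}\to L$.

A \emph{kernel} is an equivariant form $\Lambda$ of degree $2m-1$ on $\widetilde{L\times L}$, with values in $\pr_2^{-1}\Or(TL)$, such that
\begin{equation}\label{eq:kernel}
D\Lambda=\pr_2^*\rho,\qquad\int_L\rho=1,
\end{equation}
for some equivariant form $\rho$ on $L$. The homotopy kernels of \cite[\S3.3]{Z} have this property, and we need no other. We fix any kernel.

The fiber of $\pr_1$ over $p\in L$ is the blow up of $L$ at $p$. Let $S_p$ be its boundary sphere, with the boundary orientation. The terms of $\Lambda$ that involve $\vec\lambda$ have form degree less than $2m-1$. So the ordinary Stokes theorem on this fiber gives
\begin{equation}\label{eq:sphere}
\int_{S_p}\Lambda=\int_L\rho=1 .
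\end{equation}

\begin{rem}
Here is an example of a kernel. Two distinct points of $L$ span a line, and its tangent at the second point defines a map $\widetilde{L\times L}\to\pp(TL)$. Take an equivariant angular form on $S(TL)$, with sign chosen so that its differential is the equivariant Euler form of $TL$ (see \cite{ZA}). Its average under the antipodal map descends to $\pp(TL)$, and pulls back to a kernel because $\chi(L)=1$.
\end{rem}

\subsection{The integration map.}

Let $\Lambda_e$ be the pullback of $\Lambda$ to $\widetilde\mm_\tc$ from the $e$-th copy of $\widetilde{L\times L}$.

\begin{defn}\label{def:integral}
For $\omega\in\Omega_b$ we set
\[
\int_b\omega=\sum_{r\geq0}\frac1{r!}\sum_{\tc\in\ts^r}\int_{\widetilde\mm_\tc}\omega_\tc\,\Lambda_r\cdots\Lambda_1\ \in\ \rr[\vec\lambda].
\]
\end{defn}

The integrand takes values in the local system that $o_\tc$ identifies with $\Or(T\widetilde\mm_\tc)$, so the integral makes sense. The map $\int_b$ is $\rr[\vec\lambda]$-linear. It has degree $-\dim\mb(b)$, since (\ref{eq:span}) gives $\dim\mm_\tc=\dim\mb(b)+r(2m-1)$. It is invariant under $\Sym(\kf)\times\Sym(\lf)$, by Proposition \ref{prop:orient}(a) and the uniqueness in (b).

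\begin{rem}
Let us compare this with the definition in \cite{Z}. There the orientation $\mathcal J_b^0$ is symmetric by construction, and the signs in the orientations $\mathcal J_b^r$ are defined by requiring coherence. So they form one of our two families, and the Pin structure only selects the overall sign of $\int_b$.

Since the forms $\Lambda_e$ are odd, their order has to match the boundary convention. We read the product $\Lambda^{\boxtimes r}$ of \cite{Z} with the edge contracted in (\ref{eq:coherence}) as its first factor. (In \cite{Z} this edge receives the smallest label in the definition of the gluing map in \S2.5.1, and the largest label elsewhere.) The opposite order multiplies the $r$-th term by $(-1)^{\binom r2}$. It gives the same map $\int_b$ if the faces in (\ref{eq:coherence}) are oriented with the inward normal last.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:stokes}]
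Since $\dim\mb(b)$ is even and $\rr[\vec\lambda]$ lies in even degrees, we may assume that $\omega$ has odd degree. Put $\alpha_\tc=\omega_\tc\,\Lambda_r\cdots\Lambda_1$. With $\tc$ running over $\ts^r$, we claim that
\begin{align*}
\int_bD\omega
&\overset{\text{(i)}}{=}\sum_{r\geq0,\,\tc}\frac1{r!}\int_{\partial\widetilde\mm_\tc}\alpha_\tc\\
&\overset{\text{(ii)}}{=}\sum_{r\geq1,\,\tc}\left[\frac1{r!}\sum_{e=1}^r\int_{E_{\tc,e}}\alpha_\tc+\frac1{(r-1)!}\int_{\widetilde F_\tc}\alpha_{\tcb}\right]\\
&\overset{\text{(iii)}}{=}\sum_{r\geq1,\,\tc}\frac1{(r-1)!}\left[\int_{E_{\tc,r}}\alpha_\tc+\int_{\widetilde F_\tc}\alpha_{\tcb}\right]
\overset{\text{(iv)}}{=}0 .
\end{align*}

(i) The contractions in $D$ produce no form of top degree, so the integral of $D\alpha_\tc$ equals the boundary integral of $\alpha_\tc$. Expand $D\alpha_\tc$ by the Leibniz rule. By (\ref{eq:kernel}) we have $D\Lambda_e=\ev_{h_e}^*\rho$, so the term containing $D\Lambda_e$ does not involve the marking $y_e$. On the smooth locus this term is annihilated by contraction with a nonzero vector that moves only $y_e$, so its top degree part vanishes. Only the term containing $D\omega_\tc$ contributes.

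(ii) We sort the faces as in \S\ref{subsec:resolutions}. The wobbly faces contribute zero by Lemma \ref{lem:wobbly} below.

(iii) Fix $e$ and choose $\tau\in\Sym(r)$ with $\tau(e)=r$. Then $\tau$ permutes $\ts^r$ and carries $E_{\tc,e}$ to $E_{\tau\tc,r}$. It preserves $\omega$, by Definition \ref{def:extended}(b). It multiplies the orientation by $\sgn(\tau)$, by Proposition \ref{prop:orient}(c), and it multiplies the product of the odd forms $\Lambda_f$ by $\sgn(\tau)$ as well. So the sum over $\tc$ is the same for each of the $r$ values of $e$.

(iv) On $E_{\tc,r}$ we have $\alpha_\tc=-\Lambda_r\,\alpha_{\tcb}$, by Definition \ref{def:extended}(a) and because $\omega$ and $\Lambda_r$ are odd. By (\ref{eq:coherence}), $\mm_\tc$ is locally the oriented product $\rr^{2m}\times F_\tc$, where $F_\tc$ is oriented as a face of $\mm_{\tcb}$. So $E_{\tc,r}$ is locally the oriented product $S_p\times\widetilde F_\tc$. Integrating over the spheres and using (\ref{eq:sphere}) gives
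\[
\int_{E_{\tc,r}}\alpha_\tc=-\int_{\widetilde F_\tc}\alpha_{\tcb}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:wobbly}
The integrals of $\alpha_\tc$ over the wobbly faces of $\widetilde\mm_\tc$ add up to zero.
\end{lem}

\begin{proof}
Recall the torus bundle $Y_\tc\to U_\tc$ of \S\ref{subsec:products}. By (M3), recording where each tail lands after stabilization gives a smooth proper map
\[
q:\mm_\tc|_{U_\tc}\to Y_\tc .
\]
It is the identity on the smooth locus of $\mm_\tc$, which has full measure in both spaces. We constructed $o_\tc$ as a product orientation, so it comes from an orientation of $Y_\tc$. Only constant components are contracted, so all the evaluation maps factor through $q$.

Let $Y\subset Y_\tc$ be the open set where $\ev_{y_e}\neq\ev_{h_e}$ for all $e$, and let $W=q^{-1}(Y)$. On $W$ we have $\alpha_\tc=q^*\gamma$, where $\gamma$ is the form on $Y$ given by the same formula. By \S\ref{subsec:resolutions}, no point of a non-wobbly face lies over $U_\tc$, while almost every point of a wobbly face does. Together with Lemma \ref{lem:rotate}(a), this shows that $\partial W$ is a subset of full measure of the wobbly faces. Since $Y$ has no boundary, every compactly supported smooth function $\chi$ on $Y$ satisfies
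\[
\int_{\partial W}q^*(\chi\gamma)=\int_Wq^*d(\chi\gamma)=\int_Yd(\chi\gamma)=0 .
\]
Now sum over a partition of unity on $Y$. Dominated convergence applies, because $\alpha_\tc$ is smooth on the compact space $\partial\widetilde\mm_\tc$.
\end{proof}

\begin{rem}
If we set $\vec\lambda=0$ and drop $\tb$-invariance, the same proof gives $\int_bd\omega=0$ for non-equivariant extended forms.
\end{rem}

\end{document}
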